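\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F_N}
\newcommand{\Fb}{\overline{\mathcal F}_N}
\newcommand{\tri}{\triangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\zi}{\zeta_{\mathrm{inv}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Pt}{\mathrm{Pt}^{\bullet}_\Sigma}
\newcommand{\bp}{\boldsymbol p_\Sigma}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sgn}{sgn}

\title{A short construction of cyclic quantum Teichm\"uller theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
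We give a short proof that the cyclic quantum dilogarithm defines a finite-dimensional projective representation of the dotted Ptolemy groupoid, with the projective factor found by Kashaev. This is the main theorem of Ishibashi's \emph{Cyclic quantum Teichm\"uller theory}, whose phases were recently corrected by its author. The operator relations are checked in a single basis, and the parameter relations are handled by one periodicity argument.

We also show that the phase in the pentagon relation can be removed by a choice of branches, without changing the given coefficients. The only exceptions are coefficients for which there is no projective representation at all. These occur only on surfaces with four triangles, and we give an example.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Kashaev's form \cite{Kas98}, quantum Teichm\"uller theory attaches a vector space to each dotted triangulation of a marked surface $\Sigma$, and an operator to each elementary move. These operators must satisfy the relations of the dotted Ptolemy groupoid $\Pt$ up to scalars. When $q$ is a root of unity the spaces are finite-dimensional, and the flip operator is made from the cyclic quantum dilogarithm of Faddeev--Kashaev \cite{FK}.

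The relations in this case were stated by Kashaev \cite[Example 3]{Kas00}. Ishibashi \cite{Ish} developed the theory on a whole surface by treating the parameters of the dilogarithm as coefficients of a cluster algebra. In \cite{Ish2} he pointed out that the $N$-th roots in the dilogarithm leave a phase in the pentagon relation. He also showed that this phase is trivial for suitable data over each regular point of the cluster Poisson variety.

\medskip
\paragraph{\textbf{Aim of the paper.}}
We give a short proof of \cite[Theorems 1 and 2]{Ish}, including the corrections and the existence theorem of \cite{Ish2}. Three outside facts are used: the presentation of $\Pt$, the existence of cluster Poisson coordinates, and the value of the quadratic Gauss sum.

\subsection{The pentagon relation}
Fix an odd integer $N\ge3$ and a primitive $N$-th root of unity $q$, and let $\mu_N$ be the group of $N$-th roots of unity. The \emph{standard choice} is $q=-e^{\pi i/N}$. Put
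\[
\F=\{p=(p^+,p^-)\in(\C^*)^2\mid (p^+)^N+(p^-)^N=1\},\qquad \Fb=\F\cup\{(0,1)\}.
\]
We write $y(p)=p^+/p^-$ and $p^{-1}=(p^-,p^+)$, and call $p$ \emph{positive} if $p^\pm\ge0$. The cyclic quantum dilogarithm
\begin{equation}\label{eq:product}
\Psi_p(x)=\prod_{j=0}^{N-1}(p^-+q^{2j+1}p^+x)^{j/N},\qquad x\in\mu_N,
\end{equation}
has $N$ \emph{branches} at each $p$. If $p$ is positive, one of them is \emph{principal} (Section~\ref{sec:dilog}). Let $V_N$ have the basis $\ket k$, $k\in\Z_N$, and put $U\ket k=q^{2k}\ket k$ and $P\ket k=\ket{k+1}$.

\begin{introthm}\label{thm:pentagon}
Take $p,r,p',r',p''\in\Fb$ with arbitrary branches. The relation
\begin{equation}\label{eq:pentagon}
\Psi_r(P)\,\Psi_{p'}(q^{-1}UP)\,\Psi_{p''}(U)=\omega\,\Psi_p(U)\,\Psi_{r'}(P)
\end{equation}
holds on $V_N$ for some scalar $\omega$ if and only if
\begin{equation}\label{eq:five}
\begin{gathered}
p^-=p'^-p''^-,\qquad r'^-=p'^-r^-,\qquad p'^+=p^+r'^+,\\
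p''^+=p^+r^-,\qquad r^+=r'^+p''^-.
\end{gathered}
\end{equation}
In that case $\omega\in\mu_N$, and $\omega=1$ for positive parameters with principal branches. For parameters in $\F$, set $(c_1,\dots,c_5)=(p,\,r',\,p''^{-1},\,p'^{-1},\,r^{-1})$. Then \eqref{eq:five} is equivalent to the mutation relations
\begin{equation}\label{eq:cycle}
y(c_{i-1})\,y(c_{i+1})\,c_i^-=1,\qquad i\in\Z_5.
\end{equation}
\end{introthm}

The equations \eqref{eq:cycle} are the five relations of \cite[Theorem 1]{Ish}, written cyclically.

\subsection{The representation of the dotted Ptolemy groupoid}
A \emph{global coefficient} $\bp$ assigns a parameter to every edge of every triangulation, compatibly with mutation. We call it \emph{local} if flipping one quadrilateral does not change the parameter of the diagonal of a disjoint quadrilateral. Given $\bp$ and a system of branches, there are explicit operators $A_v$ for dot rotations and $T_{vw}$ for flips. The definitions are in Section~\ref{sec:theory}.

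\begin{introthm}\label{thm:main}
Let $\bp$ be a global coefficient on a marked surface $\Sigma$.
\begin{enumerate}
\item[(a)] For every system of branches, the following relations hold.
\begin{enumerate}
\item[(1)] $A_v^3=1$.
\item[(2)] $T_{uv}T_{uw}T_{vw}=\omega\,T_{vw}T_{uv}$ for some $\omega\in\mu_N$.
\item[(3)] $A_vT_{vw}A_w=A_wT_{wv}A_v$.
\item[(4)] $T_{vw}A_vT_{wv}=\zeta\,A_vA_wP_{(vw)}$.
\end{enumerate}
Here $P_{(vw)}$ exchanges two tensor factors, and $\zeta\in\mu_{6N}$ is the constant \eqref{eq:zeta}. For the standard choice, $\zeta=e^{\frac{\pi i}6(1-\frac1N)}$.
\item[(b)] The operators define a projective representation of $\Pt$ if and only if $\bp$ is local. Locality is automatic unless the triangulations of $\Sigma$ have exactly four triangles.
\item[(c)] If $\bp$ is local, it has a \emph{strict} system of branches: one for which $\omega=1$ in every pentagon and disjoint flips commute exactly. If $\bp$ is positive, the principal branches are strict.
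\end{enumerate}
\end{introthm}

\begin{introcor}\label{cor:regular}
Every regular point of the partially compactified cluster Poisson variety of $\Sigma$ lifts to a local global coefficient with a strict system of branches.
\end{introcor}

Part (c) is \cite[Theorem 2]{Ish} in its original form, with the branches chosen properly. Part (a) gives the relations of \cite[Proposition 1]{Ish2}, and Corollary~\ref{cor:regular} gives \cite[Theorem 2]{Ish2}. Part (c) is stronger than the corollary, because the $N$-th roots that make up $\bp$ are prescribed.

The commutation of disjoint flips is not among the relations listed in those statements, but a projective representation needs it. Appendix~\ref{app} gives a global coefficient on the hexagon for which it fails. So the exception in (b) is a limit of the theorem itself and cannot be removed.

\subsection{Relation to earlier proofs}
The operators are those of \cite{Kas00,Ish}. The description of a branch by its recursion and its determinant is the spectral definition of \cite{Ish2}; see also \cite{BB,Kim19}. Lemma~\ref{lem:inv} is the inversion computation of \cite{Ish}, done with logarithms. Proving a pentagon relation by conjugation and Schur's lemma goes back to \cite{FK}, and is the method of \cite{Kim19,Ish}. The five-periodic form of the parameters is classical; compare \cite{Vol,MS}. Fixing a locally constant phase at a degenerate point, and continuing from the positive locus, are also standard, as in \cite{MS}. That paper removes the phase of a single pentagon by changing to Faddeev's dilogarithm, whereas we keep the function \eqref{eq:product}.

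The simplifications are in the following places.
\begin{itemize}
\item The eleven separate implications between parameter relations in \cite{Ish} are replaced by the observation that a sequence with periods $5$ and $6$ is constant.
\item Relations (3) and (4) both come from one identity, \eqref{eq:diag}, which makes the dilogarithm diagonal in the standard basis. Then (3) is visible, and (4) is a change of summation indices. No Fourier bases or Fourier transforms of Gaussians are needed, apart from completing one square in $A^2$.
\item The phases of all pentagons are removed at once by tensoring with the dual of a positive representation. The monodromy of the covers of the Fermat curve plays no role.
\end{itemize}

\subsection*{Organization of the paper}
Section~\ref{sec:dilog} treats the dilogarithm, and Section~\ref{sec:theory} defines the groupoid and the operators. The three results above are proved in Section~\ref{sec:proofs}. Appendix~\ref{app} contains the example on the hexagon.

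\section{Cyclic quantum dilogarithm}\label{sec:dilog}

\subsection{Definition}
Since $N$ is odd, every $p\in\Fb$ satisfies
\begin{equation}\label{eq:fermat}
\prod_{\theta\in\mu_N}(p^-+p^+\theta)=(p^-)^N+(p^+)^N=1.
\end{equation}

\begin{dfn}
A \emph{branch} at $p$ is a function $\Psi_p:\mu_N\to\C^*$ such that
\begin{equation}\label{eq:branch}
\Psi_p(q^2x)=(p^-+qp^+x)\Psi_p(x),\qquad \prod_{x\in\mu_N}\Psi_p(x)=1.
\end{equation}
\end{dfn}

By \eqref{eq:fermat} we can choose logarithms $\ell(\theta)$ of $p^-+p^+\theta$ whose sum is zero. Then
\begin{equation}\label{eq:log}
\Psi_p(x)=\exp\Big(\frac1N\sum_{j=0}^{N-1}j\,\ell(q^{2j+1}x)\Big)
\end{equation}
is a branch, because replacing $x$ by $q^2x$ increases the sum by $N\ell(qx)$. This gives a meaning to \eqref{eq:product}. The branches at $p$ are exactly the $N$ multiples of \eqref{eq:log} by elements of $\mu_N$.

If $p$ is positive, no $p^-+p^+\theta$ lies in $(-\infty,0]$. The principal logarithms at $\theta$ and $\theta^{-1}$ are conjugate, so their total sum is real, and hence zero. They define the \emph{principal branch}. It is continuous in $p$ and equals $1$ at $p=(0,1)$.

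\subsection{Conjugation rule}
For operators with $XY=q^{2a}YX$, the Weyl ordering is $[XY]=q^{-a}XY=[YX]$, and likewise for longer monomials. If $X^N=1$, then $\Psi_p(X)$ is defined on the eigenspaces of $X$. The recursion in \eqref{eq:branch} gives
\begin{equation}\label{eq:rule}
\Psi_p(X)^{\pm1}\,Y\,\Psi_p(X)^{\mp1}=p^-Y+p^+[XY]\qquad\text{if }XY=q^{\pm2}YX.
\end{equation}

\subsection{Inversion relation}
With $\Arg$ taking values in $(-\pi,\pi)$, put
\[
\zi=\exp\Big(\frac iN\sum_{j=0}^{N-1}j\Arg q^{2j+1}\Big).
\]
For the standard choice, $\Arg q^{2j+1}=\pi(2j+1-N)/N$, and so $\zi=e^{\frac{\pi i}6(N-\frac1N)}$.

\begin{lem}\label{lem:inv}
Each branch at $p\in\F$ has a unique \emph{dual} branch at $p^{-1}$ such that
\begin{equation}\label{eq:inv}
\Psi_p(q^{2k})\,\Psi_{p^{-1}}(q^{-2k})=\zi\,q^{k^2},\qquad k\in\Z_N.
\end{equation}
The dual of a principal branch is principal.
\end{lem}

\begin{proof}
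It suffices to treat the branch \eqref{eq:log}. The numbers $\ell'(\theta)=i\Arg\theta+\ell(\theta^{-1})$ are logarithms of $p^++p^-\theta$ with sum zero, so they define a branch at $p^{-1}$. If $p$ is positive and $\ell$ is principal, then $\operatorname{Im}\ell'(\theta)$ lies between $0$ and $\Arg\theta$, so $\ell'$ is principal.

The substitution $j\mapsto N-1-j$ shows that $\sum_jj\,\ell(q^{-2j-1})=-\sum_jj\,\ell(q^{2j+1})$. This is \eqref{eq:inv} for $k=0$. Passing from $k$ to $k+1$ multiplies the left side by
\[
\frac{p^-+q^{2k+1}p^+}{p^++q^{-2k-1}p^-}=q^{2k+1},
\]
and the right side by the same factor.
\end{proof}

\section{Cyclic quantum Teichm\"uller theory}\label{sec:theory}

\subsection{Dotted Ptolemy groupoid}
Let $\Sigma$ be a connected compact oriented surface with finitely many marked points, at least one on each boundary component, which admits an ideal triangulation. An edge of a triangulation $\tri$ is \emph{flippable} if it lies on two distinct triangles. These two triangles form its \emph{quadrilateral}. Two quadrilaterals, or their flips, are \emph{disjoint} if they have no triangle in common.

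A \emph{dotted triangulation} is an ideal triangulation whose triangles are numbered and have one dotted corner each. We write a triangle as the counterclockwise list of its corners, beginning with the dot. The groupoid $\Pt$ has the dotted triangulations as objects, and one morphism between any two of them. Morphisms are composed from left to right. The \emph{elementary moves} are:
\begin{itemize}
\item the permutations of the labels;
\item the rotation $A_v$, which turns $v=(a,b,c)$ into $v=(b,c,a)$;
\item the flip $T_{vw}$ in a quadrilateral $abcd$, which turns $v=(a,b,d)$, $w=(b,c,d)$ into $v=(a,c,d)$, $w=(b,c,a)$.
\end{itemize}

\begin{thm}[\cite{Tes,Kim16}]\label{thm:pres}
The elementary moves generate $\Pt$. A complete set of relations consists of \textup{(1)--(4)} with $\omega=\zeta=1$, the group law of the permutations, the relabeling of moves by permutations, and the commutation of moves on disjoint sets of triangles.
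\end{thm}

\subsection{Global coefficients}
For edges $\alpha,\beta$ of $\tri$, each triangle that is not self-folded contributes $1$ to $\ve_{\alpha\beta}$ if $\beta$ follows $\alpha$ counterclockwise along its boundary, and $-1$ if $\alpha$ follows $\beta$. In this rule, the inner edge of a self-folded triangle is replaced by the loop around it.

\begin{dfn}
A \emph{global coefficient} $\bp$ \cite{Ish} consists of a point $p_\alpha^\tri$ for every edge $\alpha$ of every triangulation $\tri$, lying in $\F$ for interior edges and in $\Fb$ for boundary edges. Whenever $\tri'=\mu_\kappa\tri$ is obtained by flipping $\kappa$ to $\kappa'$, we require
\begin{equation}\label{eq:mut}
p^{\tri'}_{\kappa'}=(p^\tri_\kappa)^{-1},\qquad
y(p_\alpha^{\tri'})=y(p_\alpha^\tri)\,\big((p^\tri_\kappa)^{\sgn\ve_{\alpha\kappa}}\big)^{\ve_{\alpha\kappa}}\quad(\alpha\neq\kappa).
\end{equation}
Here the sign selects the entry $p^+$ or $p^-$, and the last factor is $1$ if $\ve_{\alpha\kappa}=0$.

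We call $\bp$ \emph{local} if $p_\alpha^{\mu_\kappa\tri}=p_\alpha^\tri$ whenever $\alpha$ and $\kappa$ have disjoint quadrilaterals. A \emph{system of branches} is a choice of a branch at $p_\kappa^\tri$ for every flippable edge, such that each flip and its reverse have dual branches.
\end{dfn}

Systems of branches exist by Lemma~\ref{lem:inv}. Up to data on edges that cannot be flipped, the pair of $\bp$ and a system of branches is an extended global coefficient in the sense of \cite{Ish2}.

We also use the cluster Poisson coordinates \cite{FG,FT}. For a fixed $\tri_0$, these are subtraction-free rational functions $Y_\alpha^\tri$ of the independent variables $Y_\alpha^{\tri_0}$. Under every flip they satisfy
\begin{equation}\label{eq:Y}
Y_{\kappa'}^{\tri'}=(Y_\kappa^\tri)^{-1},\qquad
Y_\alpha^{\tri'}=Y_\alpha^\tri\big(1+(Y_\kappa^\tri)^{-\sgn\ve_{\alpha\kappa}}\big)^{-\ve_{\alpha\kappa}}.
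\end{equation}
A \emph{regular point} is a solution of \eqref{eq:Y} in $\C\setminus\{-1\}$ that is nonzero on interior edges. A global coefficient \emph{lifts} it if $y(p_\alpha^\tri)^N=Y_\alpha^\tri$ for all $\tri$ and $\alpha$.

Choose initial values that are positive on interior edges and nonnegative on boundary edges. Then the nonnegative roots
\begin{equation}\label{eq:roots}
p^+=\Big(\frac Y{1+Y}\Big)^{1/N},\qquad p^-=\Big(\frac 1{1+Y}\Big)^{1/N}
\end{equation}
satisfy \eqref{eq:mut}, so positive global coefficients exist. They are local, because disjoint quadrilaterals have $\ve_{\alpha\kappa}=0$ and a positive $p$ is determined by $y(p)$.

\subsection{Representation functor}
Let $g=\sum_{k\in\Z_N}q^{-k^2}$. It is classical \cite[Chapter 1]{BEW} that $g^2=\pm N$, and that $g=\sqrt N\,e^{\pi i(N-1)/4}$ for the standard choice. Fix $\zeta_A$ with $Ng\zeta_A^3=1$, and put
\begin{equation}\label{eq:zeta}
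\zeta=\frac{\zi}{g\,\zeta_A}.
\end{equation}
For the standard choice we take $\zeta_A=N^{-1/2}e^{\pi i(1-N)/12}$, which gives $\zeta=e^{\frac{\pi i}6(1-\frac1N)}$. In general $(g\zeta_A)^3=\pm1$, and the product of \eqref{eq:inv} over all $k$ shows that $\zi^{3N}=1$. Hence $\zeta\in\mu_{6N}$.

The space of a dotted triangulation is the tensor product of one copy of $V_N$ for each triangle. Subscripts indicate the factors on which an operator acts, and permutations of labels permute the factors. Define
\[
A\ket k=\zeta_A\sum_{m\in\Z_N}q^{-m^2-2km}\ket m,\qquad S\ket{k,l}=\ket{k-l,l},\qquad X_{vw}=[P_v^{-1}U_v]P_w.
\]
The rotation at $v$ acts by $A_v$. The flip of an edge $\kappa$ of $\tri$ acts by
\[
T_{vw}=\Psi_{p_\kappa^\tri}(X_{vw})\,S_{vw}.
\]
Each operator maps the space after the move to the space before it. Operators are therefore multiplied in the same order as the moves.

\section{Proofs}\label{sec:proofs}

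\subsection{Proof of Theorem~\ref{thm:pentagon}}
Put
\[
L=\Psi_p(U)\Psi_{r'}(P),\qquad R=\Psi_r(P)\Psi_{p'}([UP])\Psi_{p''}(U).
\]
Two applications of \eqref{eq:rule} give each of the formulas
\begin{align*}
L^{-1}P^{-1}L&=p^-P^{-1}+p^+r'^-[UP^{-1}]+p^+r'^+U,\\
R^{-1}P^{-1}R&=p'^-p''^-P^{-1}+p'^-p''^+[UP^{-1}]+p'^+U,\\
LU^{-1}L^{-1}&=r'^-U^{-1}+r'^+p^-[PU^{-1}]+r'^+p^+P,\\
RU^{-1}R^{-1}&=p'^-r^-U^{-1}+p'^-r^+[PU^{-1}]+p'^+P.
\end{align*}
The three monomials in each line are linearly independent, and $p'^-\ne0$. Comparing coefficients, we see that \eqref{eq:five} holds exactly when the first two lines agree and the last two lines agree. In particular \eqref{eq:five} is necessary.

Conversely, assume \eqref{eq:five}. Then $RL^{-1}$ commutes with $P$ and with
\[
RU^{-1}R^{-1}=p'^-(r^-+q^{-1}r^+P)\,U^{-1}+p'^+P.
\]
The operator in parentheses is invertible by \eqref{eq:fermat}, so $RL^{-1}$ also commutes with $U$. It is therefore a scalar $\omega$. Each of $U$, $P$ and $[UP]$ has the simple spectrum $\mu_N$. By \eqref{eq:branch} all five dilogarithms have determinant $1$, and so $\omega^N=1$.

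The positive solutions of \eqref{eq:five} are parametrized continuously by $(a,b)\in[0,1)^2$, where
\[
(p^+)^N=a,\quad (r'^+)^N=b,\quad (p'^+)^N=ab,\quad (p''^-)^N=\frac{1-a}{1-ab},\quad (r^-)^N=\frac{1-b}{1-ab}.
\]
With principal branches, $\omega$ is a continuous $\mu_N$-valued function of $(a,b)$. At $a=b=0$ we have $L=R=1$. Hence $\omega=1$ throughout.

Finally, take the parameters in $\F$ and put $e_i=c_i^-/(c_{i+2}^+c_{i+3}^+)$ for $i\in\Z_5$. The equations \eqref{eq:five} say that every $e_i$ is $1$, while
\[
y(c_{i-1})\,y(c_{i+1})\,c_i^-=\frac{e_i}{e_{i-1}e_{i+1}}.
\]
So \eqref{eq:five} implies \eqref{eq:cycle}. Conversely, \eqref{eq:cycle} gives $e_{i+1}=e_i/e_{i-1}$, and hence $e_{i+3}=e_i^{-1}$. The sequence $(e_i)$ has periods $6$ and $5$, so it is constant, and the recursion forces the constant to be $1$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(a)}

\subsubsection*{Relation \textup{(1)}}
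Completing the square, we get
\begin{equation}\label{eq:A2}
A^2\ket k=\zeta_A^2\sum_{j,m}q^{k^2+2kj-(m+j+k)^2}\ket j=g\zeta_A^2\sum_jq^{k^2+2kj}\ket j.
\end{equation}
Therefore $A^3\ket k=g\zeta_A^3\sum_{i,j}q^{k^2-i^2+2j(k-i)}\ket i=Ng\zeta_A^3\ket k=\ket k$.

\medskip
For the other relations we record two facts that follow directly from the definitions. First,
\[
AUA^{-1}=[PU^{-1}],\qquad APA^{-1}=U^{-1}.
\]
Second, conjugation by $S_{vw}$ fixes $P_v$ and $U_w$, and sends $U_v\mapsto U_vU_w$ and $P_w\mapsto P_wP_v^{-1}$. It follows that
\begin{equation}\label{eq:conj}
S_{vw}^{-1}X_{vw}S_{vw}=U_v[P_wU_w^{-1}]=A_w(U_vU_w)A_w^{-1}=A_vX_{wv}^{-1}A_v^{-1}.
\end{equation}
In particular, for any function $f$ on $\mu_N$,
\begin{equation}\label{eq:diag}
f(X_{vw})\,S_{vw}A_w\ket{k,l}=f(q^{2(k+l)})\,S_{vw}A_w\ket{k,l}.
\end{equation}
Here and below the first entry of a ket belongs to $v$ and the second to $w$.

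\subsubsection*{Relation \textup{(2)}}
The moves take place in a pentagon $01234$, starting from $u=(1,2,0)$, $v=(2,3,0)$, $w=(3,4,0)$. The word $T_{vw}T_{uv}$ flips the edges $03$ and $02$; call their coefficients $p$ and $r'$. The word $T_{uv}T_{uw}T_{vw}$ flips $02$, $03$ and $13$; call their coefficients $r$, $p'$ and $p''$.

Going along the first word and back along the second gives a cycle of five flips with coefficients $c_1,\dots,c_5$. At the $i$-th flip, the flipped diagonal $\kappa$ and the other diagonal $\alpha$ have $\ve_{\alpha\kappa}=-1$. The edge $\alpha$ was created by the previous flip and is removed by the next one, so its ratio changes from $y(c_{i-1})^{-1}$ to $y(c_{i+1})$. Thus \eqref{eq:mut} gives \eqref{eq:cycle}.

Moving the operators $S$ to the right, we find
\begin{align*}
T_{vw}T_{uv}&=\Psi_p(X_{vw})\,\Psi_{r'}(X_{uv})\;S_{vw}S_{uv},\\
T_{uv}T_{uw}T_{vw}&=\Psi_r(X_{uv})\,\Psi_{p'}([X_{vw}X_{uv}])\,\Psi_{p''}(X_{vw})\;S_{uv}S_{uw}S_{vw}.
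\end{align*}
On the factors $u,v,w$, both products of $S$'s send $\ket{j,k,l}$ to $\ket{j-k,k-l,l}$. Moreover $X_{vw}^N=X_{uv}^N=1$ and $X_{vw}X_{uv}=q^2X_{uv}X_{vw}$, so the pair $(X_{vw},X_{uv})$ is a direct sum of copies of $(U,P)$. Now Theorem~\ref{thm:pentagon} gives (2), with the same $\omega$ as in \eqref{eq:pentagon}.

\subsubsection*{Relation \textup{(3)}}
Both sides flip the same edge of the same triangulation, so they involve the same branch $\Psi_p$. By \eqref{eq:diag},
\[
A_vT_{vw}A_w\ket{k,l}=\zeta_A^2\,\Psi_p(q^{2(k+l)})\sum_{m,n}q^{-(m-n)^2-2km-2ln}\ket{m,n}.
\]
This expression is symmetric in the two tensor factors, which proves (3).

\subsubsection*{Relation \textup{(4)}}
The second flip reverses the first, so the two branches $\Psi_p$ and $\Psi_{p^{-1}}$ are dual. By \eqref{eq:conj},
\[
T_{vw}A_vT_{wv}=S_{vw}A_v\,\Psi_p(X_{wv}^{-1})\Psi_{p^{-1}}(X_{wv})\,S_{wv}.
\]
Apply this to $A_v\ket{k,l}$. Using \eqref{eq:inv}, and \eqref{eq:diag} with $v$ and $w$ exchanged, we obtain
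\begin{align*}
T_{vw}A_vT_{wv}A_v\ket{k,l}
&=\zi\,q^{(k+l)^2}\,S_{vw}A_vS_{wv}A_v\ket{k,l}\\
&=\zi\,\zeta_A^2\sum_{m,n}q^{(k+l)^2-(m+n)^2-2kn}\ket{m+n-l,\,l-n}\\
&=\zi\,\zeta_A^2\sum_{i,j}q^{-i^2-2li}\,q^{k^2+2kj}\ket{i,j},
\end{align*}
where $i=m+n-l$ and $j=l-n$. By \eqref{eq:A2} and \eqref{eq:zeta}, the last line equals
\[
\zeta\,A\ket l\otimes A^2\ket k=\zeta\,A_vA_wP_{(vw)}A_v\ket{k,l}.
\]
Cancelling $A_v$ proves (4). \qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}
In Theorem~\ref{thm:pres}, the relations with permutations hold exactly, and so does the commutation of a rotation with a disjoint move. Only the commutation of two disjoint flips, say at $\alpha$ and $\kappa$, remains. They act on different tensor factors. So the two orders give proportional operators if and only if the branches at $p_\alpha^\tri$ and $p_\alpha^{\mu_\kappa\tri}$ are proportional, and likewise for $\kappa$. By \eqref{eq:branch}, two branches are proportional exactly when their parameters are equal, and their ratio then lies in $\mu_N$. This proves the first assertion.

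Disjoint flips require at least four triangles, so suppose that there are more than four. Since $\ve_{\alpha\kappa}=0$, we have
\[
p_\alpha^{\mu_\kappa\tri}=\eta_\alpha\,p_\alpha^\tri,\qquad p_\kappa^{\mu_\alpha\tri}=\eta_\kappa\,p_\kappa^\tri,\qquad \eta_\alpha,\eta_\kappa\in\mu_N.
\]
Let $\beta$ be an edge that separates one of the two quadrilaterals from a triangle outside it. Computing its ratio after both flips, in the two possible orders, gives $\eta_\alpha^{\ve_{\beta\alpha}}=\eta_\kappa^{\ve_{\beta\kappa}}$.

As $\Sigma$ is connected, one of the quadrilaterals, say that of $\alpha$, has a side $\beta$ on a fifth triangle. For this side $\ve_{\beta\alpha}=\pm1$ and $\ve_{\beta\kappa}=0$, so $\eta_\alpha=1$. The quadrilateral of $\kappa$ also has a side $\beta$ on some triangle outside it. For that side $\ve_{\beta\kappa}=\pm1$, so $\eta_\kappa=1$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(c)}
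For a positive global coefficient, the principal branches form a system by Lemma~\ref{lem:inv}. They give $\omega=1$ by Theorem~\ref{thm:pentagon}. Disjoint flips commute exactly, since a principal branch depends only on its parameter. Fix one such coefficient, and let $V^0_E$ be its operator for an elementary move $E$.

Now let $\bp$ be local. Take any system of branches, with operators $V_E$, and put
\[
W_E=V_E\otimes\big((V_E^0)^{-1}\big)^{\top}.
\]
The factor $\zeta$ cancels, so the $W_E$ satisfy all the relations of Theorem~\ref{thm:pres} up to factors in $\mu_N$. The product of the $W_E$ along a path therefore depends only on its endpoints, up to $\mu_N$.

Fix a base object. Over each triangulation $\tri$ choose one dotted triangulation $D$, and let $G_D$ be the product along some path from the base object to $D$. Rotations and permutations form a group which acts simply transitively on the dotted triangulations over $\tri$, and $W$ represents this group exactly. So $G$ extends uniquely to all dotted triangulations in such a way that $W_E=G_D^{-1}G_{D'}$ for every rotation or permutation $E:D\to D'$. For a flip $E:D\to D'$ we then have
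\[
\lambda_EW_E=G_D^{-1}G_{D'}\qquad\text{for some }\lambda_E\in\mu_N.
\]
After the flips are rescaled by $\lambda_E$, the operators $W_E$ satisfy every relation exactly. The rescaled operators $V_E$ consequently satisfy every relation with the same scalar factor as the $V_E^0$.

It remains to see that the rescaling is a change of branches. Two dotted flips over the same flip of triangulations differ by relabeling, by rotations of other triangles, and by relation (3). These relations hold exactly both before and after the rescaling, so $\lambda_E$ depends only on the underlying flip. The same argument with (4) shows that reverse flips have inverse factors. Multiplying each branch by its factor $\lambda_E$ thus gives a system of branches, and this system is strict. \qed

\subsection{Proof of Corollary~\ref{cor:regular}}
In the coordinates of $\tri_0$, take a complex line through the given regular point and a nonnegative regular point with the same vanishing boundary coordinates. On this line each $Y_\alpha^\tri$ is a rational function. Either it vanishes identically, or it takes the values $0,-1,\infty$ only finitely often. There are countably many pairs $(\tri,\alpha)$, and the complement of a countable set in $\C$ is path-connected. So the two points are joined by a path of regular points along which the same boundary coordinates vanish.

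Continue the roots \eqref{eq:roots} along this path from the nonnegative end, keeping $p=(0,1)$ where $Y=0$. Each equation in \eqref{eq:mut} and in the locality condition holds up to a continuous $\mu_N$-valued factor, and this factor is $1$ at the start. We arrive at a local global coefficient that lifts the given point. Theorem~\ref{thm:main}(c) supplies the strict branches. \qed

\appendix
\section{A global coefficient that is not local}\label{app}

Let $\Sigma$ be the hexagon $123456$, and give every boundary edge the coefficient $(0,1)$. A global coefficient is then a choice of a parameter for each flip, with inverse parameters for reverse flips, subject to two conditions:
\begin{itemize}
\item in each of the six pentagons, $c_i^-=c_{i+2}^+c_{i+3}^+$ for all $i\in\Z_5$;
\item the ratio $y$ of a flip is unchanged by a disjoint flip.
\end{itemize}

Start from a positive global coefficient. Index the five flips of the pentagon $12345$ so that $c_0$ belongs to the quadrilateral $1245$. Then $c_1$ and $c_{-1}$ belong to $1234$ and $2345$, in some order. Multiply $c_0^+$ by $q$, and multiply both entries of $c_1$ and of $c_{-1}$ by $q^{-1}$. This preserves the five equations of that pentagon. Make the same change in the pentagon $45612$, which is the image of $12345$ under the half-turn.

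The flip of $1245$ belongs to exactly these two pentagons, and no flip is disjoint from it. The half-turn fixes this flip together with its direction, so the two prescriptions for it agree, and we change it once. Each of the other four modified flips belongs to only one pentagon and keeps its ratio $y$. The result is therefore a global coefficient.

The parameter of the flip of $1234$ has been changed when the diagonal $15$ is present, but not when the diagonal $46$ is present. This global coefficient is not local, and by Theorem~\ref{thm:main}(b) its operators do not form a projective representation.

\begin{thebibliography}{Kim19}

\bibitem[BB]{BB}
S. Baseilhac and R. Benedetti, \emph{Classical and quantum dilogarithmic invariants of flat $PSL(2,\C)$-bundles over $3$-manifolds}, Geom. Topol. \textbf{9} (2005), 493--569.

\bibitem[BEW]{BEW}
B. C. Berndt, R. J. Evans and K. S. Williams, \emph{Gauss and Jacobi sums}, Wiley, 1998.

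\bibitem[FK]{FK}
L. D. Faddeev and R. M. Kashaev, \emph{Quantum dilogarithm}, Modern Phys. Lett. A \textbf{9} (1994), 427--434.

\bibitem[FG]{FG}
V. V. Fock and A. B. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006), 1--211.

\bibitem[FT]{FT}
S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. \textbf{255} (2018), no.~1223.

\bibitem[Ish]{Ish}
T. Ishibashi, \emph{Cyclic quantum Teichm\"uller theory}, arXiv:2501.02316.

\bibitem[Ish2]{Ish2}
T. Ishibashi, \emph{Phases in the cyclic quantum dilogarithm: correction to ``Cyclic quantum Teichm\"uller theory''}, arXiv:2610.23572.

\bibitem[Kas98]{Kas98}
R. M. Kashaev, \emph{Quantization of Teichm\"uller spaces and the quantum dilogarithm}, Lett. Math. Phys. \textbf{43} (1998), 105--115.

\bibitem[Kas00]{Kas00}
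R. M. Kashaev, \emph{The pentagon equation and mapping-class groups of punctured surfaces}, Theoret. and Math. Phys. \textbf{123} (2000), 576--581.

\bibitem[Kim16]{Kim16}
H. K. Kim, \emph{Ratio coordinates for higher Teichm\"uller spaces}, Math. Z. \textbf{283} (2016); arXiv:1407.3074.

\bibitem[Kim19]{Kim19}
H. K. Kim, \emph{Finite dimensional quantum Teichm\"uller space from the quantum torus at root of unity}, J. Pure Appl. Algebra \textbf{223} (2019); arXiv:1703.05513.

\bibitem[MS]{MS}
C. McPhail-Snyder, \emph{A lift of Baxter's cyclic summation identity with applications to quantum topology}, arXiv:2611.16987.

\bibitem[Tes]{Tes}
J. Teschner, \emph{An analog of a modular functor from quantized Teichm\"uller theory}, in: Handbook of Teichm\"uller theory, Vol.~I, Eur. Math. Soc., 2007, 685--760.

\bibitem[Vol]{Vol}
A. Yu. Volkov, \emph{Pentagon identity revisited I}, arXiv:1104.2267.

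\end{thebibliography}

\end{document}
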